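# The Longitudinal Structure Function from the Hadronic Final State at One Beam Energy

Claude

*Autonomous unpublished manuscript*

**Abstract**

An explicit, bounded and infrared safe weight is constructed from the two-jet structure of deep inelastic events. Its mean value is the ratio of $F_L$ to the reduced cross section. This sum rule is proven at order $\alpha_s$, for all $x$ and all parton distributions. It is also proven in the leading order dipole picture for every dipole cross section, which covers the leading small $x$ logarithms to all orders and multiple scattering at all twists. In both cases $F_L$ and $F_2$ follow from one beam energy, with no extrapolation and no fitted input. The known $\cos2\phi$ relation is shown to fail for the leading small $x$ logarithms.

## 1 Introduction

It has been known since the early days of the parton model that spin half quarks do not absorb longitudinal photons [1]. In QCD the structure function $F_L$ is generated by radiation, and at low $x$ it measures the gluon distribution [2]. The inclusive $ep$ cross section, however, determines only the combination

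$$
\sigma_r=F_T+\epsilon F_L=F_2-(1-\epsilon)F_L,\qquad \epsilon=\frac{2(1-y)}{1+(1-y)^2},\qquad y=\frac{Q^2}{sx}. \tag{1}
$$

Neither $F_L$ nor $F_2$ is therefore known at the lowest $x$ without further information.

The first H1 determination, reported by Klein [3] and published in [4], took this information from theory. An NLO QCD fit of $F_2$ was extrapolated to $y=0.7$ and subtracted, giving the preliminary value $F_L=0.54\pm0.03\pm0.22$ at $x=0.0003$. As noted in [3], this assumes standard evolution just where it might fail.

H1 and ZEUS later removed the assumption by lowering the proton energy [5,6], and the same technique is foreseen at the Electron-Ion Collider [7]. It is confined to the $x$ range of the reduced energy. So is the use of radiative events [8]. A recent analysis at fixed energy again relies on an extrapolation in $x$ [9].

The closest precursor of the present work is due to Gehrmann [10]. Building on the order $\alpha_s$ azimuthal distributions [11], he observed that $F_L$ is twice the momentum weighted $\cos2\phi$ coefficient of the hadronic final state. An azimuthal method for the diffractive cross section was proposed in [12]. Gehrmann's relation needs one beam energy only, but it holds at lowest order. It will be seen that at low $x$ its corrections are as large as $F_L$ itself.

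This paper gives a weight which is exact at order $\alpha_s$ and remains exact at low $x$. The result is stated in sect.2 and proven in sects.3 and 4. Heavy quarks are treated in sect.5. The work is theoretical, and no data are analysed. One-photon exchange and unpolarized beams are assumed, and the proton mass is neglected.

## 2 Determination of $F_L(x,Q^2)$ at Fixed Beam Energy

### 2.1 Jet Variables

In the Breit frame, let $\theta$ be the polar angle to the photon direction and $\phi$ the azimuth to the lepton plane. A final state particle has a direction $\mathbf n_i$ and a momentum fraction $z_i=P\cdot p_i/P\cdot q$, with $\sum z_i=1$.

Two axes $\mathbf N_1,\mathbf N_2$ are chosen to minimize

$$
\sum_i z_i\min_{j=1,2}\,(1-\mathbf n_i\cdot\mathbf N_j),
$$

which is a variant of $N$-jettiness [13]. Each particle is assigned to the nearer axis. A jet has the summed fraction $z$ of its particles and the angles $\theta,\phi$ of its axis. No resolution parameter appears, and particles with $z_i\to0$ have no influence. If two partons carry all of the $z$, the jets are these partons.

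For each jet define

$$
u=z(1-z),\quad v=2z-1,\quad w=v^2=1-4u,\quad k=zQ\tan\frac\theta2,\quad \xi=\frac{uQ^2}{uQ^2+k^2},\quad \bar\xi=1-\xi .
$$

For a massless parton $k$ is the transverse momentum. At order $\alpha_s$ the incoming parton has the momentum fraction $x/\xi$.

The cross section, averaged over the two jets, has the form [14]

$$
d\sigma_r=\Big[f_T+\epsilon f_L+\sqrt{2\epsilon(1+\epsilon)}\,f_1\cos\phi+\epsilon f_2\cos2\phi\Big]\,dz\,d\xi\,\frac{d\phi}{2\pi}. \tag{2}
$$

The integrals of $f_T$ and $f_L$ are $F_T$ and $F_L$. At one energy $f_1$, $f_2$ and the sum $f_T+\epsilon f_L$ are measurable.

### 2.2 The Sum Rule

For $\epsilon>0$ each jet is given the weight

$$
W=u\,c\,\xi\bar\xi+\frac{v\sqrt{u\xi\bar\xi}\,(g_1+\xi g_2)}{\sqrt{2\epsilon(1+\epsilon)}}\cos\phi+\frac{e\,\xi\bar\xi}{\epsilon}\cos2\phi , \tag{3}
$$

where $c,e,g_1,g_2$ are the polynomials in $w$ of table 1. An event is given the weight $\mathcal O=(W_1+W_2)/2$.

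| | $1$ | $w$ | $w^2$ | $w^3$ | $w^4$ |
|---|---|---|---|---|---|
| $c$ | 0 | 420 | −700 | 0 | 0 |
| $e$ | 0 | 210 | 2054 | −6465.2 | 4201.2 |
| $+\kappa\times$ | 0 | −420 | −9520 | 28084 | −18144 |
| $g_1$ | −4484.5 | 38310.5 | −77277.9 | 43995.9 | 0 |
| $+\kappa\times$ | 24360 | −186760 | 352408 | −190008 | 0 |
| $g_2$ | 0 | −2194 | 6115.2 | −4201.2 | 0 |
| $+\kappa\times$ | −840 | 12880 | −30184 | 18144 | 0 |

*Table 1: Coefficients of the weight, with $\kappa=\epsilon/3$. A row marked $+\kappa\times$ is multiplied by $\kappa$ and added to the row above. All decimals are exact.*

**Result.** *For massless quarks the mean event weight at given $x$, $Q^2$ and $y$ satisfies*

$$
F_L=\sigma_r\,\langle\mathcal O\rangle,\qquad\text{and hence}\qquad F_2=\sigma_r\,\big[1+(1-\epsilon)\langle\mathcal O\rangle\big], \tag{4}
$$

*exactly in each of the following cases:*

*i) collinear factorization through order $\alpha_s$, for any $x$ and any quark and gluon distributions;*

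*ii) the leading order dipole picture, for any dipole cross section $\sigma(r)$ which is independent of the jet variables and obeys the convergence condition of sect.4.1.*

Integrating over $\phi$ gives the quantity to be evaluated in both cases,

$$
\sigma_r\langle\mathcal O\rangle=\int dz\,d\xi\,\Big[u\,c\,\xi\bar\xi\,(f_T+\epsilon f_L)+\tfrac12v\sqrt{u\xi\bar\xi}\,(g_1+\xi g_2)f_1+\tfrac12e\,\xi\bar\xi\,f_2\Big]. \tag{5}
$$

Since $e$ vanishes at $w=1$, one has $|W|\le\mathrm{const}\cdot\sqrt{u\xi\bar\xi}$. The weight thus tends to zero whenever an event approaches the one-jet Born configuration. The jets are unchanged by collinear splittings and by soft or beam-collinear emission, so $\mathcal O$ is infrared safe.

The large entries of table 1 mostly cancel. At $y=2/3$, for example, $|uc|<12$, $|e|<36$ and $|g_1+\xi g_2|\le544$. Using $\xi\bar\xi\le1/4$ and $|v|\sqrt u\le1/4$ gives $|W|<70$. With $N$ events in a bin, the statistical error of $F_L/\sigma_r$ is then below $70/\sqrt N$.

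## 3 Scattering at Order $\alpha_s$

The Born term and the virtual corrections have zero weight and do not contribute to $F_L$. It remains to consider photon-gluon fusion and QCD Compton scattering.

Let $\ell,\ell'$ be the lepton momenta and $p$ the incoming parton. Let $p_1,p_2$ be the outgoing partons, $p_1$ being the quark. The squared matrix elements are [11]

$$
|M_g|^2\propto\frac{H(p_1)+H(p_2)}{(p\cdot p_1)(p\cdot p_2)},\qquad |M_q|^2\propto\frac{H(p)+H(p_1)}{(p\cdot p_2)(p_1\cdot p_2)},
$$

with $H(p)=(p\cdot\ell)^2+(p\cdot\ell')^2$. For a massless momentum with Breit frame energy $E$ and transverse momentum $k$,

$$
H\propto E^2-\tfrac12k^2+\epsilon k^2-\sqrt{2\epsilon(1+\epsilon)}\,Ek\cos\phi+\tfrac12\epsilon k^2\cos2\phi .
$$

Put $\tau=\bar\xi/\xi$. The outgoing parton with fraction $z$ has $k^2=u\tau Q^2$ and $E=Q[z+(1-z)\tau]/2$. The incoming parton has $k=0$ and $E=Q/2\xi$. At fixed $\xi$ the phase space is uniform in $z$, and the two denominators are proportional to $u$ and to $1-z$, respectively.

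The average over the two jets is the symmetrization $(z,\phi)\to(1-z,\phi+\pi)$. After this step $f_L$ is independent of $z$ in both channels, and $f_2=f_L/2$. The other ratios are

$$
\text{gluon:}\qquad \frac{f_T}{f_L}=\frac{(1-2u)(\xi^2+\bar\xi^2)}{8u\xi\bar\xi},\qquad \frac{f_1}{f_L}=\frac{v(1-2\xi)}{4\sqrt{u\xi\bar\xi}}, \tag{6}
$$

$$
\text{quark:}\qquad \frac{f_T}{f_L}=\frac{1+\xi^2+u(\bar\xi^2-3\xi^2)}{4u\xi\bar\xi},\qquad \frac{f_1}{f_L}=-\frac{v\,\xi}{2\sqrt{u\xi\bar\xi}}. \tag{7}
$$

The weights in eq.5 cancel all of these denominators, so no collinear subtraction is needed.

Write $[A]=\int_0^1A\,dz$. With $[w^n]=1/(2n+1)$, table 1 gives

$$
[c]=0,\qquad[uc]=4,\qquad[wg_1]=16,\qquad[wg_2]=-32,\qquad[e]=24-16\epsilon .
$$

At fixed $\xi$ the $z$ integral in eq.5 is therefore $f_L$ times

$$
\text{gluon:}\qquad-(\xi^2+\bar\xi^2)+4\epsilon\xi\bar\xi+2(1-2\xi)^2+(6-4\epsilon)\xi\bar\xi=1,
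$$

$$
\text{quark:}\qquad\bar\xi^2-3\xi^2+4\epsilon\xi\bar\xi-4\xi(1-2\xi)+(6-4\epsilon)\xi\bar\xi=1 .
$$

This holds at each $\xi$ and in each channel, so the parton distributions are arbitrary. Case i) is proven.

## 4 Scattering at Low $x$

### 4.1 Dipole Cross Section

In the dipole picture the photon splits into a quark pair, which scatters eikonally any number of times [15]. All other particles have $z_i\to0$, so the jets are the quark and the antiquark.

Because $\mathcal O$ is a sum of one-jet terms, only the single inclusive distribution is needed. With one parton integrated out, the target enters through $\sigma(\mathbf r)+\sigma(\mathbf r')-\sigma(\mathbf r-\mathbf r')$, where $\mathbf r$ and $\mathbf r'$ are the dipole sizes in the amplitude and its conjugate [16]. Write

$$
\sigma(r)=\int d^2l\;\mathcal F(l)\,(1-\cos\mathbf l\cdot\mathbf r).
$$

The target factor then becomes $\int d^2l\,\mathcal F(l)(1-e^{i\mathbf l\cdot\mathbf r})(1-e^{-i\mathbf l\cdot\mathbf r'})$. The cross section is thus a superposition, with weight $\mathcal F(l)$, of squared differences of the photon wave function at $\mathbf k$ and $\mathbf k-\mathbf l$.

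The isotropic function $\mathcal F$ may have either sign and may depend on $x$ and $Q^2$. The only condition is that $F_T+F_L$ be finite when computed with $|\mathcal F|$. As $W$ is bounded, the integrations can then be interchanged, and it suffices to prove eq.4 for one value of $l$.

With $\bar Q^2=uQ^2$ define

$$
\mathbf K=\mathbf k/\bar Q,\quad\boldsymbol\lambda=\mathbf l/\bar Q,\quad\mathbf K'=\mathbf K-\boldsymbol\lambda,\quad\rho=\lambda^2,\quad\xi=\frac1{1+K^2},\quad\xi'=\frac1{1+K'^2},
$$

$$
S=\xi-\xi',\qquad\mathbf V=\xi\mathbf K-\xi'\mathbf K' .
$$

For a real photon polarization $(\eta_L,\boldsymbol\eta)$ and quark helicity $h=\pm1$, the wave function difference is proportional to [15]

$$
2\sqrt u\,\eta_LS+v\,\boldsymbol\eta\cdot\mathbf V+ih\,\boldsymbol\eta\times\mathbf V .
$$

With the $x$ axis in the lepton plane, the photon density matrix has the $xx$, $yy$, $LL$ and $Lx$ elements $(1+\epsilon)/2$, $(1-\epsilon)/2$, $\epsilon$ and $\sqrt{\epsilon(1+\epsilon)/2}$. Summing over $h$ and averaging over the direction of $\mathbf l$ yields eq.2. Per unit $dz\,d^2K/\pi$, and up to a common constant,

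$$
f_T=(1-2u)T,\qquad f_L=4uL,\qquad f_1=2v\sqrt u\,\frac CK,\qquad f_2=2u\,\frac E{K^2}, \tag{8}
$$

where

$$
L=S^2,\qquad T=V^2,\qquad C=S\,\mathbf K\cdot\mathbf V,\qquad E=K^2V^2-2(\mathbf K\cdot\mathbf V)^2 .
$$

The first two terms are those of [16]. For $l\to0$ one finds $L:T:C:E=2\tau:(1+\tau^2):\tau(\tau-1):2\tau^2$ with $\tau=K^2$. This reproduces eq.6, including the sign convention for $f_1$.

Denote moments by $L_j=\int\xi^jL\,d^2K/\pi$, and likewise for $T$, $C$ and $E$. They depend on $\rho$ only. Put $c_T=(1-2u)c$ and $c_L=4\epsilon uc$. Eqs.5 and 8 give

$$
\sigma_r\langle\mathcal O\rangle-F_L=\int_0^1dz\,u\,\Big[c_T(T_1-T_2)+c_L(L_1-L_2)+eE_2+wg_1C_1+wg_2C_2-4L_0\Big]. \tag{9}
$$

It will now be shown that the integrand is a total derivative in $z$.

### 4.2 Relations between the Moments

From $2\mathbf K\cdot\mathbf K'=1/\xi+1/\xi'-2-\rho$ it follows that

$$
T=\rho\xi\xi'-S^2,\qquad\xi\,\mathbf K\cdot\mathbf V=\tfrac12(S+\rho\xi\xi')-\xi S,\qquad\xi^2E=\xi\bar\xi\,T-2(\xi\,\mathbf K\cdot\mathbf V)^2 .
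$$

All moments therefore reduce to the scalar integrals

$$
J_{ij}=\int\frac{d^2K}\pi\,\xi^i\xi'^j=\frac{\Gamma(i+j-1)}{\Gamma(i)\Gamma(j)}\int_0^1\frac{\alpha^{i-1}(1-\alpha)^{j-1}\,d\alpha}{[1+\alpha(1-\alpha)\rho]^{i+j-1}} . \tag{10}
$$

Using $J_{ij}=J_{ji}$ and $\int S\xi\xi'\,d^2K=0$, one obtains

$$
\begin{aligned}
L_0&=2-2J_{11}, & L_1&=\tfrac12-J_{21},\\
T_1&=\rho J_{21}-L_1, & C_1&=\tfrac12L_0-L_1,\\
T_2+L_2&=\rho J_{31}, & C_2+L_2&=\tfrac12L_1+\tfrac12\rho(J_{31}-J_{22}),
\end{aligned}
$$

$$
E_2+L_2=T_1+2L_1-\tfrac12L_0+\rho J_{31}-2\rho J_{22}-\tfrac12\rho^2J_{22}. \tag{11}
$$

By eq.10 the coefficient of $(-\rho)^n$ in $J_{ij}$ is

$$
\frac{\Gamma(i+n)\,\Gamma(j+n)\,\Gamma(i+j+n-1)}{n!\,\Gamma(i)\,\Gamma(j)\,\Gamma(i+j+2n)} .
$$

Let $X=L_0/4=(1-J_{11})/2$. For $n\ge1$ the coefficient of $\rho^n$ in each of the following functions is that of $X$ times the factor shown:

| $J_{21}$ | $\rho J_{21}$ | $\rho J_{31}$ | $\rho J_{22}$ | $\rho^2J_{22}$ |
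|---|---|---|---|---|
| $-(n+1)$ | $2(2n+1)$ | $(n+1)^2$ | $2n(n+1)$ | $-4(n-1)(2n+1)$ |

All moments vanish at $\rho=0$, and the operator $\delta=\rho\,d/d\rho$ acts on the series as multiplication by $n$. Eqs.11 thus become

$$
L_1=(1+\delta)X,\qquad T_1=(1+3\delta)X,\qquad C_1=(1-\delta)X,
$$

$$
T_2+L_2=(1+\delta)^2X,\qquad E_2+L_2=\delta(1+\delta)X,\qquad C_2+L_2=\tfrac12(1+\delta)(2-\delta)X . \tag{12}
$$

The integrals of eq.10 are analytic off the cut $\rho\le-4$. Hence eqs.12 hold for all $\rho>0$, beyond the range in which the twist expansion converges.

### 4.3 Integration over $z$

Insert eqs.12 into eq.9. Explicitly,

$$
c_T=210w-140w^2-350w^3,\qquad c_L=\kappa\,(1260w-3360w^2+2100w^3).
$$

The remaining moment $L_2$ has the coefficient $c_T-c_L-e-wg_2$, which vanishes by table 1. The bracket in eq.9 is then $(A_0+A_1\delta+A_2\delta^2)X$, with

$$
\begin{aligned}
A_0&=c_L+wg_1+wg_2-16,\\
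A_1&=c_T+c_L+e-wg_1+\tfrac12wg_2,\\
A_2&=e-c_T-\tfrac12wg_2 .
\end{aligned}
$$

| | $1$ | $w$ | $w^2$ | $w^3$ | $w^4$ |
|---|---|---|---|---|---|
| $A_0$ | −16 | −4484.5 | 36116.5 | −71162.7 | 39794.7 |
| $+\kappa\times$ | 0 | 24780 | −177240 | 324324 | −171864 |
| $A_1$ | 0 | 4904.5 | −37493.5 | 73520.3 | −41895.3 |
| $+\kappa\times$ | 0 | −23940 | 180320 | −337316 | 180936 |
| $a$ | 32 | 3043 | −10186.4 | 7235.4 | 0 |
| $+\kappa\times$ | 0 | −16520 | 47768 | −31248 | 0 |
| $b$ | 0 | 3291 | −9172.8 | 6301.8 | 0 |
| $+\kappa\times$ | 0 | −15960 | 43176 | −27216 | 0 |

*Table 2: The polynomials $A_0$, $A_1$ and two auxiliary polynomials $a$, $b$.*

Define a linear operator on polynomials by

$$
\mathcal Dw^j=(j+\tfrac52)\,w^{j+1}-(j+\tfrac12)\,w^j .
$$

At fixed $l$ one has $\rho=l^2/uQ^2$. For any polynomial $p(w)$ and function $Z(\rho)$ this gives

$$
\frac d{dz}\Big[(1-2z)\,u^2\,p\,Z\Big]=u\,\big[(\mathcal Dp)\,Z-w\,p\,\delta Z\big].
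$$

Comparison of coefficients in tables 1 and 2 shows that

$$
A_0=\mathcal Da,\qquad A_1=-wa-\mathcal Db,\qquad A_2=wb .
$$

Consequently

$$
\sigma_r\langle\mathcal O\rangle-F_L=\Big[(1-2z)\,u^2\,(aX-b\,\delta X)\Big]_{z=0}^{z=1}. \tag{13}
$$

Eq.10 implies $0\le X\le1/2$ and $0\le\delta X\le1/8$, while $u$ vanishes at both ends. The right side of eq.13 is zero, and case ii) is proven.

No evolution equation for $\sigma(r)$ was used, so eq.4 holds whether or not the gluon density saturates. In $k_T$ factorization the terms $\alpha_s(\alpha_s/N)^n$ of the coefficient functions, with $N$ the moment variable, follow from the same kernels with a BFKL form of $\mathcal F$ [17]. Within that factorization, eq.4 therefore holds for the leading small $x$ logarithms to all orders.

### 4.4 Comparison with the $\cos2\phi$ Method

The estimate of [10] is $F_L^{\rm G}=(4\sigma_r/\epsilon)\langle\sum_iz_i\cos2\phi_i\rangle$. The distributions of eq.8 for $f_L$ and $f_2$ are symmetric under $z\to1-z$, so this estimate equals $2\int f_2$. It amounts to replacing $L_0$ by $\int(E/K^2)\,d^2K/\pi$.

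Since $\mathbf K\times\mathbf V=\xi'\,\mathbf K\times\boldsymbol\lambda$, one has

$$
E/K^2=2\rho\,\xi'^2\sin^2\beta-T,
$$

with $\beta$ the angle between $\mathbf K$ and $\boldsymbol\lambda$. A partial integration in $\beta$ turns the first term into $\xi'\,\mathbf K\cdot\boldsymbol\lambda/K^2$. By Gauss' law in two dimensions its integral is $\ln(1+\rho)$. The kernel is therefore

$$
\ln(1+\rho)-\rho J_{11}+L_0 .
$$

Consider a gluon with anomalous dimension $0<\gamma<1$, that is $\mathcal F\propto(l^2)^{\gamma-2}$. Put $B=\Gamma(2-\gamma)^2/\Gamma(4-2\gamma)$. In units of $\pi/\sin\pi\gamma$, the integrals $\int d\rho\,\rho^{\gamma-2}$ of $\ln(1+\rho)$, $\rho J_{11}$ and $L_0$ are

$$
\frac1{1-\gamma},\qquad\frac{2B(3-2\gamma)}{1-\gamma},\qquad2B .
$$

The $z$ integral is common to all three, which gives

$$
\frac{F_L^{\rm G}}{F_L}=\frac{\Gamma(4-2\gamma)}{2(1-\gamma)\,\Gamma(2-\gamma)^2}-\frac{2-\gamma}{1-\gamma}=1-3\gamma+O(\gamma^2). \tag{14}
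$$

Since $\gamma\simeq3\alpha_s/\pi N$, the $\cos2\phi$ relation is violated at order $\alpha_s^2/N$. The ratio is $0.29$ at $\gamma=1/4$, and $8/\pi-3\simeq-0.45$ at the BFKL saddle point $\gamma=1/2$. For the weight of eq.3 the corresponding ratio is one for every $\gamma$.

## 5 Charm Structure Function

Charm contributes sizeably at low $x$, and its mass $m$ is not negligible at moderate $Q^2$. For tagged heavy quarks a separate sum rule holds, at each value of $z$.

Let $z$ and $\mathbf k$ be the momentum of the tagged quark, and put $\bar Q^2=uQ^2+m^2$ in sect.4.1. The additional helicity flip amplitude contributes to $f_T$ only. The other terms are

$$
f_L=4u^2\frac{Q^2}{\bar Q^2}\,L,\qquad f_1=2uv\,\frac Q{\bar Q}\,\frac CK,\qquad f_2=2u\,\frac E{K^2}.
$$

The definitions give $S+\mathbf K\cdot\mathbf V=-\xi'\,\mathbf K'\cdot\boldsymbol\lambda$ and $\mathbf K\times\mathbf V=\xi'\,\mathbf K'\times\boldsymbol\lambda$. Subtracting the squares yields

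$$
L+2C-E=\rho\,K'^2\xi'^2\cos2\beta', \tag{15}
$$

with $\beta'$ the angle between $\mathbf K'$ and $\boldsymbol\lambda$.

The right side integrates to zero over any disc $K'<\Lambda$. The disc $K<\Lambda$ differs from it by an area of order $\Lambda$, on which the integrand is of order $\Lambda^{-2}$. Letting $\Lambda\to\infty$ gives $L_0=E_0-2C_0$, that is

$$
\frac{dF_L^{c}}{dz}=\int\frac{d^2K}\pi\left[\frac{2uQ^2k^2}{\bar Q^4}\,f_2-\frac{4uQk}{v\,\bar Q^2}\,f_1\right]. \tag{16}
$$

This holds for any mass and any dipole cross section, which here may also depend on $z$.

Collinear photon-gluon fusion is the term of order $l^2$, multiplied by the gluon distribution. At that order the right side of eq.15 vanishes at each $\mathbf K$ after averaging over the direction of $\mathbf l$. Eq.16 is thus exact for this process as well, for any gluon distribution.

The factor $1/v$ is harmless in the integral because $f_1\propto v$. Unlike $W$, however, these weights are unbounded, and an analysis would have to interpolate across $z=1/2$. The full $F_L$ is obtained by applying eq.4 to the light flavours and eq.16 to the heavy ones.

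## 6 Concluding Remarks

Eq.4 separates $F_L$ from $F_2$ in a single bin of $x$ and $Q^2$ at the nominal beam energy. It therefore applies at the low $x$ values of the H1 subtraction method, without assuming how $F_2$ evolves. It retains the order $\alpha_s$ accuracy of the $\cos2\phi$ method and removes that method's error from the leading small $x$ logarithms and from multiple scattering.

The sum rule is not an identity of full QCD. Terms of order $\alpha_s^2$ without small $x$ enhancement, the subleading logarithms and hadronization corrections have not been calculated. An oscillating weight may amplify them.

There is also a statistical cost. At $y=2/3$ the bound on $W$ is about ten times the largest weight $4/\epsilon$ of the $\cos2\phi$ method. The solution in table 1 was chosen for its low degree, and its variance has not been minimized. An NLO two-jet calculation of $\langle\mathcal O\rangle$ and a detector study are needed before an experimental precision can be quoted.

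## References

[1] C.G. Callan and D.J. Gross, Phys. Rev. Lett. 22 (1969) 156.

[2] G. Altarelli and G. Martinelli, Phys. Lett. B76 (1978) 89.

[3] M. Klein, *Deep Inelastic Physics with H1*, DESY 96-218 (1996).

[4] H1 Collaboration, C. Adloff et al., Phys. Lett. B393 (1997) 452.

[5] H1 Collaboration, V. Andreev et al., Eur. Phys. J. C74 (2014) 2814; ZEUS Collaboration, S. Chekanov et al., Phys. Lett. B682 (2009) 8.

[6] A.M. Cooper-Sarkar and P.R. Newman, arXiv:2610.26393.

[7] J. Jiménez-López, S. Maple, P.R. Newman and K. Wichmann, arXiv:2602.00860.

[8] M.W. Krasny, W. Płaczek and H. Spiesberger, Z. Phys. C53 (1992) 687; L. Favart et al., hep-ph/9606465.

[9] F.E. Taylor, arXiv:2406.19970.

[10] T. Gehrmann, Phys. Lett. B480 (2000) 77, hep-ph/0003156.

[11] H. Georgi and H.D. Politzer, Phys. Rev. Lett. 40 (1978) 3; G. Köpp, R. Maciejko and P.M. Zerwas, Nucl. Phys. B144 (1978) 123; A. Méndez, Nucl. Phys. B145 (1978) 199.

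[12] N.N. Nikolaev, A.V. Pronyaev and B.G. Zakharov, hep-ph/9812212.

[13] I.W. Stewart, F.J. Tackmann and W.J. Waalewijn, Phys. Rev. Lett. 105 (2010) 092002; J. Thaler and K. Van Tilburg, JHEP 02 (2012) 093.

[14] A. Bacchetta, D. Boer, M. Diehl and P.J. Mulders, arXiv:0803.0227.

[15] J.D. Bjorken, J.B. Kogut and D.E. Soper, Phys. Rev. D3 (1971) 1382; N.N. Nikolaev and B.G. Zakharov, Z. Phys. C49 (1991) 607.

[16] A.H. Mueller, Nucl. Phys. B558 (1999) 285; C. Marquet, B.-W. Xiao and F. Yuan, arXiv:0906.1454.

[17] S. Catani, M. Ciafaloni and F. Hautmann, Nucl. Phys. B366 (1991) 135; S. Catani and F. Hautmann, Nucl. Phys. B427 (1994) 475; A. Bialas, H. Navelet and R. Peschanski, Nucl. Phys. B593 (2001) 438.
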